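\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Transportation onto log-Lipschitz perturbations\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fathi, Mikulincer and Shenfeld that the Langevin transport map onto a log-Lipschitz perturbation is Lipschitz with a dimension-free constant. The proof applies the maximum principle to one auxiliary function and needs no stochastic representation of derivatives. The same computation covers Euclidean spaces, spheres and weighted manifolds. It gives the optimal leading constant for a Gaussian source, and on manifolds it replaces a double exponential by a single one.
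\end{abstract}

\section{Introduction}

Let $d\mu=e^{-V}d\mathrm{Vol}$ and $d\nu=e^{-W}d\mu$ be probability measures on $\R^n$ or on a Riemannian manifold, with $W$ an $L$-Lipschitz function. Fathi, Mikulincer and Shenfeld \cite{FMS} showed that, under convexity and curvature assumptions on $\mu$, the \emph{Langevin transport map} of Kim and Milman \cite{KM} from $\mu$ to $\nu$ has a dimension-free Lipschitz constant. The purpose of this note is to prove their results by an elementary argument, which also improves the constants. The Euclidean statement is Theorem \ref{thm:euclid}, and the Riemannian statements are Theorems \ref{thm:sphere} and \ref{thm:manifold}.

Dimension-free Lipschitz maps have been studied since Caffarelli's contraction theorem \cite{Caf}, largely because they carry functional inequalities from one measure to another \cite{Cor}. For the Langevin map, the problem is to bound $\nabla^2\log P_te^{-W}$, where $(P_t)$ is the Langevin semigroup of $\mu$ \cite{KM,MS,Nee}. In \cite{FMS} the Euclidean bound comes from Bismut's second-order formula, estimates on two variations of the stochastic flow, a reverse H\"older inequality, and moment and tail bounds for a martingale. The sphere requires a second Bismut formula, and general manifolds require a Hessian estimate of Cheng, Thalmaier and Wang \cite{CTW}.

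Other approaches have appeared since. L\'opez-Rivera \cite{LR} uses $\Gamma$-calculus under a condition on $\Gamma_3$. Conforti and Eichinger \cite{CE} use stochastic control and reflection coupling, and allow weaker assumptions on $V$. Both obtain constants that are doubly exponential in $L^2$, so neither recovers the Euclidean bound of \cite{FMS}. When the source is Gaussian, the semigroup is explicit, and Brigati and Pedrotti \cite{BP} obtain the constant $\exp(2L+L^2/2)$. The analogous question for the Brenier map, which is a different map, was recently answered by Gw\'o\'zd\'z \cite{Gwo}.

Our argument is the following. Let $F=P_te^{-W}$. Up to lower-order terms, the operator norm $\|\nabla^2F\|$ is a subsolution of the heat equation. It is not controlled at time zero, so we multiply it by a weight that vanishes there. This creates an error which is linear in the Hessian. The Fisher information density $|\nabla F|^2/F$ is controlled at time zero, and its dissipation is quadratic in the Hessian. Adding the two quantities and completing a square gives the estimate.

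This is Bernstein's technique, and it has close precedents. Hamilton \cite{Ham} combines $\Delta F$ with $|\nabla F|^2/F$, and Han and Zhang \cite{HZ} use a matrix version of this combination. Their estimates concern bounded solutions and involve $\log(\sup F/F)$. Cheng, Thalmaier and Wang \cite[proof of Theorem 2.1]{CTW} play $\|\nabla^2F\|$ against the dissipation of $|\nabla F|^2$, and obtain a bound in terms of $P_t|\nabla e^{-W}|^2$. Comparing that quantity with $F^2$ costs a factor exponential in $L^2$. Our observation is that the Fisher information gives a dimension-free bound directly in terms of $F$, so that no such comparison is needed.

\subsection*{Main results}

\paragraph{Euclidean spaces:} The following is proved in Section \ref{sec:euclid}.

\begin{theorem}\label{thm:euclid}
Let $V:\R^n\to\R$ be thrice differentiable, and let $\kappa>0$ and $K\ge0$ be such that
\[
\nabla^2V(x)\succeq\kappa\,\mathrm{Id},\qquad |\nabla^3V(x)(v,v)|\le K\qquad\text{for all }x\in\R^n,\ v\in\Sph.
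\]
If $W$ is $L$-Lipschitz, the Langevin transport map $T$ from $\mu$ to $\nu$ satisfies
\[
\Lip(T)\le\exp\left(\frac{L}{\sqrt\kappa}+\frac{L^2}{2\kappa}+\frac{LK}{2\kappa^2}\right).
\]
\end{theorem}

In \cite[Theorem 1]{FMS} each of the three terms has coefficient $10$. The coefficient $\frac12$ of $L^2/\kappa$ cannot be lowered. Indeed, by an example of Neeman recorded in \cite{FMS}, every transport map from the standard Gaussian on $\R$ to its perturbation by $e^{L|x|}$ has Lipschitz constant at least $e^{L^2/2}$.

\paragraph{Riemannian manifolds:} On the sphere we obtain the following bound, in place of the bound $\exp(35(L+L^2))$ of \cite[Theorem 2]{FMS}.

\begin{theorem}\label{thm:sphere}
Let $n\ge3$, let $\mu$ be the uniform measure on $\Sph(\sqrt{n-2})$, and let $W$ be $L$-Lipschitz. Then $\Lip(T)\le\exp(2L+L^2)$.
\end{theorem}

This is a special case of the next result. The curvature quantities $\|\Riem\|_\infty$ and $\beta$ are recalled in Section \ref{sec:manifold}.

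\begin{theorem}\label{thm:manifold}
Let $(M,g,\mu)$ be a smooth, complete, connected weighted manifold with $\Ric_V:=\Ric+\nabla^2V\succeq\kappa g$ for some $\kappa>0$. Assume that $R:=\|\Riem\|_\infty$ and $\beta$ are finite. If $W$ is $L$-Lipschitz, then
\[
\Lip(T)\le\exp\left(\Big(1+\frac R\kappa\Big)\frac{L}{\sqrt\kappa}\,\min\Big\{1+\frac{L}{2\sqrt\kappa},\ e^{\frac{L^2}{2\kappa}}\Big\}+\frac{\beta L}{2\kappa^2}\right).
\]
\end{theorem}

The first entry of the minimum removes the double exponential from \cite[Theorem 3]{FMS}, as the authors of that paper expected to be possible. The second entry matters only when $L<\sqrt\kappa$. We include it so that the explicit constant of \cite[Theorem 5]{FMS} is recovered for every $L$.

\paragraph{The inverse map:} Our Hessian bounds are two-sided, so we also recover \cite[Theorems 4 and 6]{FMS}.

\begin{theorem}\label{thm:inverse}
In each of Theorems \ref{thm:euclid}, \ref{thm:sphere} and \ref{thm:manifold}, the map $T$ is invertible, and $\Lip(T^{-1})$ is at most $e^{L^2/(2\kappa)}$ times the stated bound on $\Lip(T)$. On the sphere, $\kappa=1$.
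\end{theorem}

\section{Preliminaries}\label{sec:prelim}

In this section $M$ is either $\R^n$, where $\Ric_V=\nabla^2V$, or a manifold as in Theorem \ref{thm:manifold}. We write $\|\cdot\|$ for the operator norm. Let $(P_t)$ be the semigroup generated by $\cL=\Delta-\nabla V\cdot\nabla$, and set
\[
F=F_t:=P_te^{-W},\qquad u:=\log F,\qquad \Box:=\partial_t-\cL .
\]
For $t>0$, the function $F$ is a positive classical solution of $\Box F=0$.

Replacing $g$ by $\kappa g$ changes the time scale of $(P_t)$, but changes neither the transport map nor its Lipschitz constant. It turns $(\kappa,L,K,R,\beta)$ into $(1,\kappa^{-1/2}L,\kappa^{-3/2}K,\kappa^{-1}R,\kappa^{-3/2}\beta)$. \emph{We therefore assume from now on that $\kappa=1$.} The Bakry--\'Emery estimate $|\nabla P_tf|\le e^{-t}P_t|\nabla f|$ \cite{BGL}, together with $|\nabla e^{-W}|\le Le^{-W}$, gives
\begin{equation}\label{eq:grad}
|\nabla u|\le Le^{-t}.
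\end{equation}

\subsection*{The Langevin transport map}

For $0<s<t$, let $S_{s,t}$ be the flow of the vector field $-\nabla u$ from time $s$ to time $t$. The Langevin transport map $T$ is the limit of $S_{s,t}^{-1}$ as $s\to0$ and $t\to\infty$. The next lemma is standard \cite{KM,MS,Nee,FMS}, and we include its proof.

\begin{lemma}\label{lem:flow}
Suppose that, for a continuous integrable function $\theta$ on $(0,\infty)$,
\begin{equation}\label{eq:goal}
\|\nabla^2F_t\|\le\theta(t)F_t\qquad\text{for all }t>0.
\end{equation}
Then $T$ is a well-defined bijection that pushes $\mu$ to $\nu$, and
\[
\Lip(T)\le\exp\Big(\int_0^\infty\theta\Big),\qquad \Lip(T^{-1})\le\exp\Big(\frac{L^2}2+\int_0^\infty\theta\Big).
\]
\end{lemma}

\begin{proof}
Since $\nabla^2u=\nabla^2F/F-\nabla u\otimes\nabla u$, we have
\[
-\big(\theta(t)+L^2e^{-2t}\big)g\preceq\nabla^2u\preceq\theta(t)g .
\]
The field $\nabla u$ is bounded, so each $S_{s,t}$ is a diffeomorphism of $M$. For a tangent vector $v$, the vector $J=dS_{s,t}(v)$ satisfies $\partial_t|J|^2=-2\nabla^2u(J,J)$. By Gr\"onwall's inequality, $S_{s,t}^{-1}$ and $S_{s,t}$ obey the two stated bounds. The equation $\Box F=0$ is the continuity equation $\partial_t(e^{-V}F)=\operatorname{div}(e^{-V}F\nabla u)$, so $S_{s,t}$ pushes $F_s\mu$ to $F_t\mu$.

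By \eqref{eq:grad}, a trajectory moves at most $Ls$ before time $s$, and at most $Le^{-t}$ after time $t$. Together with the Lipschitz bounds, this shows that $S_{s,t}$ and $S_{s,t}^{-1}$ converge uniformly to mutually inverse maps. Finally, $F_s\to e^{-W}$ and $F_t\to1$ in $L^1(\mu)$.
\end{proof}

When proving \eqref{eq:goal}, which does not depend on the normalization of $W$, we may assume that
\begin{equation}\label{eq:smooth}
V\text{ is smooth, }F\text{ is smooth on }[0,\infty)\times M,\text{ and }0<\inf F\le\sup F<\infty .
\end{equation}
Indeed, \eqref{eq:goal} is a family of linear differential inequalities for $F_t$, so it passes to limits in $L^1_{\rm loc}$. First, truncate $W$ at the levels $\pm k$ and use dominated convergence. Next, in $\R^n$, mollify $V$. This preserves both hypotheses on $V$. The drifts converge locally uniformly, so the diffusions driven by a common Brownian motion converge, and hence so does $F_t$. Last, replace $F_t$ by $F_{t+\varepsilon}$, which is allowed by \eqref{eq:grad}.

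\subsection*{A maximum principle}

For a continuous function $Z$, we say that $\Box Z\le G$ at a point if this inequality holds there for some smooth function that touches $Z$ from below at that point. The following version of the maximum principle needs no growth assumption on $Z$. It is the usual cutoff argument, as in \cite{LY}.

\begin{lemma}\label{lem:max}
Let $Z$ be continuous on $[0,t_1]\times M$, with $Z(0,\cdot)\le0$. Suppose that, for some function $Y$ and some constant $A>0$,
\[
\Box Z\le-Y^2\quad\text{and}\quad Z\le A(1+|Y|)\qquad\text{on }(0,t_1]\times M .
\]
Then $Z\le0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and set $U=Z-\varepsilon t$ and $\delta=\varepsilon/(2A^2)$. Wherever $U>0$, we have $\Box U\le-\varepsilon(1+Y^2)\le-\delta U^2$.

Let $\psi=d(o,\cdot)^2$ for a point $o\in M$. Then $|\nabla\psi|^2=4\psi$, and $\cL\psi\le C$ for some constant $C>0$. In $\R^n$ this holds with $C=2n$ if $o$ minimizes $V$. On a manifold it is the Laplacian comparison under $\Ric_V\succeq g$ \cite{WW}; at a cut point, $\psi$ is replaced by a smooth function touching it from above \cite{Cal}.

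Let $\eta=(1-\psi/\rho)_+$ with $\rho>0$, and suppose that the compactly supported function $\eta^2U$ has a positive maximum. At the maximum point $t>0$, and we may replace $U$ by the smooth function touching it from below. There $\eta\nabla U=-2U\nabla\eta$, and
\[
0\le\Box(\eta^2U)=\eta^2\Box U+U\big(6|\nabla\eta|^2-2\eta\cL\eta\big)\le-\delta\eta^2U^2+\frac{24+2C}{\rho}\,U .
\]
Thus $\eta^2U\le(24+2C)/(\delta\rho)$ everywhere. Let $\rho\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\section{Euclidean spaces}\label{sec:euclid}

Theorem \ref{thm:euclid} follows from the next estimate.

\begin{proposition}\label{prop:euclid}
Under the assumptions of Theorem \ref{thm:euclid} with $\kappa=1$, for every $t>0$,
\[
\frac{\|\nabla^2F_t\|}{F_t}\le\frac{Le^{-t}}{\sqrt{e^{2t}-1}}+L^2e^{-2t}+\frac{KL}{2}\,te^{-t}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
The three terms have integrals $L$, $L^2/2$ and $KL/2$ over $(0,\infty)$. Apply Lemma \ref{lem:flow}.
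\end{proof}

\subsection{Estimates}

Assume \eqref{eq:smooth} and set
\[
h:=\|\nabla^2F\|,\qquad I:=\frac{|\nabla F|^2}{F}=F|\nabla u|^2 .
\]
Since $\nabla^2F=F(\nabla^2u+\nabla u\otimes\nabla u)$, the bound \eqref{eq:grad} gives
\begin{equation}\label{eq:h}
h\le F\big(\|\nabla^2u\|+L^2e^{-2t}\big).
\end{equation}

\begin{lemma}\label{lem:fisher}
$\Box(e^{2t}I)\le-2e^{2t}F\|\nabla^2u\|^2$.
\end{lemma}

\begin{proof}
We have $\Box u=|\nabla u|^2$, so Bochner's formula reads
\[
\Box|\nabla u|^2=2\nabla u\cdot\nabla|\nabla u|^2-2|\nabla^2u|_{\rm HS}^2-2\Ric_V(\nabla u,\nabla u).
\]
Therefore
\[
\Box I=F\,\Box|\nabla u|^2-2\nabla F\cdot\nabla|\nabla u|^2=-2F|\nabla^2u|_{\rm HS}^2-2F\Ric_V(\nabla u,\nabla u)\le-2F\|\nabla^2u\|^2-2I.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hess}
$\Box h\le-2h+KLe^{-t}F$.
\end{lemma}

\begin{proof}
At a given point, choose a unit vector $v$ and a sign $\sigma$ with $(\nabla^2F)v=\sigma hv$. The function $\sigma\partial^2_{vv}F$ touches $h$ from below there. Differentiating $\Box F=0$ twice in the direction $v$ gives
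\[
\Box\,\partial^2_{vv}F=-2\langle(\nabla^2V)v,(\nabla^2F)v\rangle-\langle\nabla^3V(v,v),\nabla F\rangle .
\]
Hence $\Box(\sigma\partial^2_{vv}F)\le-2h\,\nabla^2V(v,v)+K|\nabla F|$ at the given point. Conclude with $\nabla^2V\succeq\mathrm{Id}$ and \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:euclid}}

Fix $c>0$ and consider
\begin{equation}\label{eq:Z}
Z:=(e^{2t}-1)\,h+c\,e^{2t}I-b(t)F,
\end{equation}
where
\[
b(t):=cL^2+\Big(\frac1{4c}+L^2\Big)(1-e^{-2t})+2KL(\cosh t-1).
\]
At time zero, $Z=c(I-L^2F)\le0$. By Lemmas \ref{lem:fisher} and \ref{lem:hess}, and then by \eqref{eq:h},
\begin{align*}
\Box Z&\le2h+2KL\sinh(t)F-2ce^{2t}F\|\nabla^2u\|^2-b'(t)F\\
&\le F\Big(2\|\nabla^2u\|-2ce^{2t}\|\nabla^2u\|^2-\frac{e^{-2t}}{2c}\Big)\\
&=-2cF\Big(e^t\|\nabla^2u\|-\frac{e^{-t}}{2c}\Big)^2=:-Y^2 .
\end{align*}
On a bounded time interval, \eqref{eq:grad}, \eqref{eq:smooth} and \eqref{eq:h} show that $Z\le A(1+|Y|)$ for some constant $A$. Lemma \ref{lem:max} gives $Z\le0$, and so $(e^{2t}-1)h\le b(t)F$. This holds for every $c>0$. Minimizing $b(t)$ over $c$, we obtain
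\[
(e^{2t}-1)\frac hF\le L\sqrt{1-e^{-2t}}+L^2(1-e^{-2t})+2KL(\cosh t-1).
\]
It remains to divide by $e^{2t}-1$ and to note that
\begin{equation}\label{eq:tanh}
\frac{2(\cosh t-1)}{e^{2t}-1}=e^{-t}\tanh\frac t2\le\frac{te^{-t}}2 .
\end{equation}
This completes the proof. \qed

\section{General manifolds}\label{sec:manifold}

We use the convention $\Ric(v,w)=\sum_i\langle\Riem(e_i,v)w,e_i\rangle$, where $(e_i)$ is an orthonormal basis. The constants in Theorem \ref{thm:manifold} are those of \cite{CTW,FMS}.
\begin{itemize}
\item For a symmetric $2$-tensor $Q$, let $(\Riem Q)(v,w):=\sum_iQ(\Riem(e_i,v)w,e_i)$. Then $R=\|\Riem\|_\infty$ is the least constant such that $\|\Riem Q\|\le R\|Q\|$ for all $Q$, at all points.
\item The constant $\beta$ is the supremum of the operator norm of $B:=\nabla\Ric_V^{\#}+d^*\Riem+\Riem(\nabla V)$. By the Ricci and Bianchi identities,\footnote{Here $d^*\Riem=-\tr\nabla\Riem$, as defined in \cite{CTW}. The expansion of $d^*\Riem$ in terms of $\nabla\Ric$ displayed in \cite{CTW,FMS} has the opposite sign. We read this as a misprint, since $B$ is the tensor in the identity \eqref{eq:comm}, on which the estimates of both papers rest. If $\beta'$ is the constant defined with the opposite sign, symmetrizing in $(w,z)$ gives $\|\nabla\Ric_V\|_\infty\le\beta'$, so that $\beta\le3\beta'$.}
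\[
\langle B(v,w),z\rangle=(\nabla_v\Ric_V)(w,z)+(\nabla_w\Ric_V)(v,z)-(\nabla_z\Ric_V)(v,w).
\]
\end{itemize}
Throughout this section $\kappa=1$, and we set
\[
\alpha(t):=e^{2t}-1,\qquad q(t):=1+R\alpha(t),\qquad N(t):=\Big(2\int_0^tq(s)^2e^{-2s}\,ds\Big)^{1/2}.
\]

\begin{proposition}\label{prop:manifold}
For every $t>0$,
\begin{align}
\frac{\|\nabla^2F_t\|}{F_t}&\le L\,\frac{N(t)}{\alpha(t)}+L^2(1+2Rt)e^{-2t}+\frac{\beta L}2\,te^{-t},\label{eq:first}\\
\frac{\|\nabla^2F_t\|}{F_t}&\le Le^{L^2/2}\,\frac{N(t)}{\alpha(t)}+\frac{\beta L}2\,te^{-t}.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
For $s\le t$ we have $q(s)e^{-s}\le e^{-s}+R(1-e^{-2t})e^s$. Minkowski's inequality then gives
\[
\frac{N(t)}{\alpha(t)}\le\frac{e^{-t}}{\sqrt{e^{2t}-1}}+Re^{-2t}\sqrt{e^{2t}-1}.
\]
The right side has integral $1+\frac\pi4R\le1+R$. Also, $\int_0^\infty(1+2Rt)e^{-2t}dt=(1+R)/2$. Apply Lemma \ref{lem:flow} to each of \eqref{eq:first} and \eqref{eq:second}.
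\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:manifold}]
Assume \eqref{eq:smooth}. The bound \eqref{eq:h} and Lemma \ref{lem:fisher} hold with the same proofs. In Lemma \ref{lem:hess}, commuting two derivatives with $\cL$ now gives the classical identity
\begin{equation}\label{eq:comm}
(\Box\nabla^2F)(v,v)=-2\nabla^2F(\Ric_V^{\#}v,v)+2(\Riem\nabla^2F)(v,v)-\langle B(v,v),\nabla F\rangle,
\end{equation}
where $\Box$ acts on tensors as $\partial_t-\tr\nabla^2+\nabla_{\nabla V}$. See \cite[Section 2.1]{CTW}, or \cite[proof of Lemma 2.1]{HZ} when $V$ is constant.

At a given point choose $v$ and $\sigma$ as in Lemma \ref{lem:hess}, and extend $v$ by parallel transport along radial geodesics. The resulting unit field $\xi$ satisfies $\nabla\xi=0$ and $\tr\nabla^2\xi=0$ at that point, and $\sigma\nabla^2F(\xi,\xi)$ touches $h$ from below. So \eqref{eq:comm} yields $\Box h\le2(R-1)h+\beta Le^{-t}F$, that is,
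\begin{equation}\label{eq:alphah}
\Box(\alpha h)\le2qh+2\beta L\sinh(t)F .
\end{equation}

To prove \eqref{eq:first}, take $Z$ as in \eqref{eq:Z}, now with
\[
b(t):=cL^2+\frac{N(t)^2}{4c}+2L^2\int_0^tq(s)e^{-2s}\,ds+2\beta L(\cosh t-1).
\]
Then $Z(0,\cdot)\le0$, and \eqref{eq:alphah}, \eqref{eq:h} and Lemma \ref{lem:fisher} give
\[
\Box Z\le F\Big(2q\|\nabla^2u\|-2ce^{2t}\|\nabla^2u\|^2-\frac{q^2e^{-2t}}{2c}\Big)=-2cF\Big(e^t\|\nabla^2u\|-\frac{qe^{-t}}{2c}\Big)^2 .
\]
Lemma \ref{lem:max} applies as before, so $\alpha h\le bF$. The infimum over $c$ of the first two terms of $b$ is $LN$. The third term is at most $L^2(1-e^{-2t})(1+2Rt)$, because $q(s)e^{-2s}\le e^{-2s}+R(1-e^{-2t})$ for $s\le t$. Dividing by $\alpha$ and using \eqref{eq:tanh} gives \eqref{eq:first}.

For \eqref{eq:second} we use $|\nabla F|^2$ in place of $I$. This is the maximum principle form of the argument in \cite{CTW,FMS}. Let $E(t):=\exp(L^2(1-e^{-2t}))$. Bochner's formula and \eqref{eq:grad} give
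\[
\Box\big(e^{2t}|\nabla F|^2\big)\le-2e^{2t}h^2,\qquad \Box(EF^2)=2E\big(L^2e^{-2t}F^2-|\nabla F|^2\big)\ge0 .
\]
Hence the function
\[
\widetilde Z:=\alpha h+c\big(e^{2t}|\nabla F|^2-L^2EF^2\big)-\frac{N^2}{4c}-2\beta L(\cosh t-1)F
\]
is nonpositive at time zero and, by \eqref{eq:alphah}, satisfies $\Box\widetilde Z\le-2c\big(e^th-\frac{qe^{-t}}{2c}\big)^2$. Lemma \ref{lem:max} gives $\widetilde Z\le0$, so that
\[
\alpha h\le cL^2e^{L^2}F^2+\frac{N^2}{4c}+2\beta L(\cosh t-1)F .
\]
Minimizing over $c$ at each point and using \eqref{eq:tanh} gives \eqref{eq:second}.
\end{proof}

\section{The round sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The sphere $\Sph(\sqrt{n-2})$ has dimension $n-1$ and sectional curvature $1/(n-2)$, and $V$ is constant. Thus $\Ric_V=g$, which gives $\kappa=1$ and $\beta=0$. Moreover,
\[
\Riem Q=\frac{(\tr Q)\,g-Q}{n-2}.
\]
Each eigenvalue of $\Riem Q$ is therefore an average of $n-2$ eigenvalues of $Q$, and so $R=1$. Theorem \ref{thm:manifold} gives $\Lip(T)\le\exp(2L+L^2)$.
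\end{proof}

\section{The inverse of the Langevin transport map}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Each bound on $\Lip(T)$ was obtained from an estimate of the form \eqref{eq:goal}. For $\kappa=1$, Lemma \ref{lem:flow} gives the same bound on $\Lip(T^{-1})$, multiplied by $e^{L^2/2}$. After undoing the scaling, this factor becomes $e^{L^2/(2\kappa)}$.
\end{proof}

\end{document}
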